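\documentclass[leqno,12pt]{amsart}
\usepackage[left=2.3cm,right=2.3cm,top=2.6cm,bottom=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\re}{Re}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{ThmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{Not}[Thm]{Notation}
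\numberwithin{equation}{section}

\title[Irrational pencils on K\"ahler manifolds]{A square root bound for irrational pencils on K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}\noindent
We prove that a compact K\"ahler manifold of irregularity $q$ has at most $\exp(C\sqrt q\,\log^2 q)$ fibrations over curves of genus at least two, where $C$ is an absolute constant. The proof combines the Hodge index theorem with an extremal problem for ellipsoids in the space of pairs of one-forms. In the appendix, we show that a probability measure for which all quadratic forms are well concentrated cannot be supported on many quadrics.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a compact connected K\"ahler manifold of irregularity $q=h^0(X,\Omega^1_X)$. In this paper a \emph{pencil} on $X$ is a surjective holomorphic map
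\[ f\colon X\longrightarrow Y \]
with connected fibers onto a smooth curve of genus at least two, taken up to isomorphism of the target. Pencils account for a good part of the topology of $X$. They are detected by the cup product on $H^1(X,\CC)$ \cite{Cat}, and by the theorem of Siu and Beauville every surjection of $\pi_1(X)$ onto a hyperbolic surface group factors through one of them \cite[Chapter 2]{ABCKT}. They are finite in number, and this is a higher-dimensional form of the theorem of de Franchis and Severi.

The problem of making that theorem effective has a long history. For maps between curves we refer to Howard--Sommese \cite{HS}, Kani \cite{Kani} and Tanabe \cite{Tan1,Tan2}, and for higher dimensions to Naranjo--Pirola \cite{NP}. The bounds obtained there are at least exponential. For pencils, an exponential bound follows from the theorem of Castelnuovo and de Franchis. Indeed, the planes in $f^*H^0(Y,K_Y)$ form a component of the linear section $\{\alpha\wedge\beta=0\}$ of the Grassmannian $G(2,H^0(X,\Omega^1_X))$, so that by B\'ezout there are fewer than $4^q$ pencils. We know of no published bound that is subexponential in $q$. Our main result provides one, with essentially the square root of the classical exponent.

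\begin{ThmA}
There is an absolute constant $C$ such that a compact connected K\"ahler manifold of irregularity $q\geq 2$ has at most
\[ \exp\bigl(C\sqrt q\,\log^2 q\bigr) \]
pencils.
\end{ThmA}

The bound depends neither on the dimension of $X$ nor on its Chern numbers. We do not obtain a polynomial bound, and that question remains open.
\vspace{10pt}

The class of a fiber of a pencil is an isotropic vector in the Lorentzian space $H^{1,1}(X,\RR)$, so it defines a point at infinity of the hyperbolic space $\HH$ of positive classes of square one. Most of our work goes into counting pencils that are far apart when seen from some point of $\HH$.

\begin{ThmB}
Let $q\geq 2$, $h_0\in\HH$ and $0<\delta\leq 1$. Suppose that $X$ has $N$ pencils whose fiber classes satisfy
\[ F_i\cdot F_j\geq \delta\,(F_i\cdot h_0)(F_j\cdot h_0)\qquad\text{for all } i\neq j. \]
Then $\log N\leq C\sqrt q\,\log(q/\delta)$, where $C$ is an absolute constant.
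\end{ThmB}

To prove this, we represent each pencil by a pair of one-forms. The resulting points are separated from each other, as in Mumford's gap principle \cite{Mum} and in the packing arguments of \cite{Kani,Tan1,NP}. Separation alone gives an exponential bound. The extra input is that the points lie on a positive proportion of all quadrics, and that this stays true on every ellipsoid that is balanced in a suitable sense. If there were too many pencils, then an extremal problem would produce a balanced ellipsoid, together with a probability measure on our points for which all quadratic forms are concentrated. This is excluded by the following result, which involves no geometry.

Let $E$ be a Euclidean space, and identify quadratic forms on $E$ with symmetric operators. If $\rho$ is a positive semidefinite operator of trace one and $\cQ$ is a linear space of quadratic forms, we define the \emph{weight} of $\cQ$ as
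\[ \wt_\rho(\cQ):=\sum_\nu \tr(S_\nu\rho S_\nu\rho), \]
where $(S_\nu)$ is any basis of $\cQ$ with $\tr(S_\mu S_\nu)=\delta_{\mu\nu}$.

\begin{ThmC}
Let $\dim E\leq n$ and $\beta\geq\sqrt n$. Let $x$ be a random vector in $E$ with finitely many values, such that $\EE\, xx^T\leq I$ and
\begin{equation}\label{eq:conc}
\log\EE\exp\bigl(\tfrac12x^TBx\bigr)\leq\tfrac\beta2\bigl(\tr\rho B+4\tr\rho B^2\bigr)
\end{equation}
for all symmetric $B$ of operator norm at most $\frac12$. If all forms in $\cQ$ vanish at $x$ almost surely, then
\[ \wt_\rho(\cQ)\leq C_0\bigl(\sqrt n/\beta\bigr)^{1/4}, \]
where $C_0$ is an absolute constant.
\end{ThmC}

The closest antecedent of Theorem C that we know is the work of Barak, Kothari and Steurer \cite{BKS}, who reweight distributions of rank one matrices at an entropy cost of order $\sqrt n$. Observing a random vector through Gaussian noise, as we do in its proof, is the idea behind Eldan's stochastic localization \cite{Eld}. Our choice of an extremal Euclidean structure is in the spirit of Lewis \cite{Lew}. None of the results of these three papers is needed below.
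\vspace{10pt}

Section \ref{sec:prelim} fixes notation and contains two computations with one-forms. In Section \ref{sec:quadrics} we bound from below the weight of the quadrics through the pencils. Theorem B is proved in Section \ref{sec:separated}. In Section \ref{sec:clusters} we control how fiber classes can cluster, and we deduce Theorem A. Section \ref{sec:further} lists some questions, and Appendix \ref{sec:app} proves Theorem C.

\section{Preliminaries}\label{sec:prelim}

A curve has at most one pencil, so we assume that $d=\dim X\geq2$ and $q\geq 2$. The letter $C$ denotes absolute constants, which may change from line to line. We write $\|\cdot\|_{\HS}$ for the Hilbert--Schmidt norm of an operator or of a multilinear form on a Euclidean space.

\subsection{The Hodge index theorem}
Fix a K\"ahler form $\omega$ with $\int_X\omega^d=1$. On $L:=H^{1,1}(X,\RR)$ the product
\[ a\cdot b:=\int_X a\wedge b\wedge\omega^{d-2} \]
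has signature $(1,\dim L-1)$ by the Hodge--Riemann relations \cite[Section 6.3]{Voi}. We extend it bilinearly to $L_\CC$, and we set
\[ \cC:=\{a\in L\mid a^2\geq0,\ a\cdot\omega\geq0\},\qquad \HH:=\{h\in\cC\mid h^2=1\}. \]
The cone $\cC$ is convex. If $h\in\HH$, then the product is negative definite on $h^\perp$. Decomposing along $\RR h\oplus h^\perp$, we see that $h$ is positive on $\cC\setminus\{0\}$ and that
\begin{equation}\label{eq:index}
c^2\leq(c\cdot h)^2\quad\text{for } c\in L,\qquad\qquad a\cdot b\leq2(a\cdot h)(b\cdot h)\quad\text{for } a,b\in\cC.
\end{equation}

\subsection{One-forms}
Let $V:=H^0(X,\Omega^1_X)$. For $\alpha,\beta\in V$ we write $[\alpha,\beta]\in L_\CC$ for the class of $i\,\alpha\wedge\bar\beta$, and $[\alpha]:=[\alpha,\alpha]\in L$. On holomorphic two-forms we have the positive definite Hermitian product $\langle\varphi,\psi\rangle:=\int_X\varphi\wedge\bar\psi\wedge\omega^{d-2}$, and
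\begin{equation}\label{eq:cross}
[\alpha,\beta]\cdot[\alpha',\beta']=\langle\alpha\wedge\alpha',\beta\wedge\beta'\rangle .
\end{equation}
In particular, if $\alpha\neq0$ then $[\alpha]$ is a nonzero isotropic vector of $\cC$. Thus each $h\in\HH$ defines a Hermitian norm $|\alpha|_h^2:=[\alpha]\cdot h$ on $V$, and \eqref{eq:index} gives
\begin{equation}\label{eq:wedge}
\|\alpha\wedge\beta\|^2=[\alpha]\cdot[\beta]\leq2\,|\alpha|_h^2\,|\beta|_h^2 .
\end{equation}

\subsection{Pairs of one-forms}
We regard $W:=V\oplus V$ as a \emph{real} vector space of dimension $n:=4q$, and we write its elements as $z=(z_1,z_2)$. Consider the Pauli matrices
\[ \tau_0=\begin{pmatrix}1&0\\0&1\end{pmatrix},\quad \tau_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad \tau_2=\begin{pmatrix}0&-i\\ i&0\end{pmatrix},\quad \tau_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix}. \]

\begin{Not}
For $z,w\in W$ and $a=0,\dots,3$ we set
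\[ u_a(z,w):=\sum_{j,k}\tau_a^{jk}[z_j,w_k],\qquad \eta_a(z,w):=\tfrac12\bigl(u_a(z,w)+u_a(w,z)\bigr). \]
Since $u_a(w,z)$ is the conjugate of $u_a(z,w)$, the map $\eta_a$ is real bilinear and symmetric, with values in $L$. We abbreviate $\eta_a(z):=\eta_a(z,z)$. For $h\in\HH$ we have on $W$ the positive definite quadratic form
\[ N_h(z):=\eta_0(z)\cdot h=|z_1|_h^2+|z_2|_h^2. \]
\end{Not}

If $t\in\RR^3$ is a unit vector, then $\tau_0+\sum_{a\geq1} t_a\tau_a$ is a matrix of the form $(c_j\bar c_k)$. Hence
\begin{equation}\label{eq:cone}
\eta_0(z)+\sum_{a=1}^3t_a\eta_a(z)=[c_1z_1+c_2z_2]\in\cC .
\end{equation}

\begin{Lem}\label{lem:identity}
Let $z,w\in W$ and set $P:=\re\langle z_1\wedge z_2,w_1\wedge w_2\rangle$. Then
\begin{align}
\eta_0(z,w)^2&=-\tfrac14\sum_{a=0}^3\eta_a(z)\cdot\eta_a(w)+P,\label{eq:id0}\\
-\sum_{a=1}^3\eta_a(z,w)^2&=\tfrac34\,\eta_0(z)\cdot\eta_0(w)-\tfrac14\sum_{a=1}^3\eta_a(z)\cdot\eta_a(w)+3P.\label{eq:id1}
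\end{align}
\end{Lem}
\begin{proof}
Write $u_a=u_a(z,w)$, so that $\eta_a(z,w)^2=\frac12u_a\cdot\bar u_a+\frac12\re u_a^2$. By \eqref{eq:cross},
\[ \tfrac12\re u_a^2=(\det\tau_a)P,\qquad u_a\cdot\bar u_a=-\sum_{j,k,l,m}\tau_a^{jk}\tau_a^{ml}\,[z_j,z_l]\cdot[w_m,w_k]. \]
The relation $\sum_{a=0}^3\tau_a^{jk}\tau_a^{ml}=2\delta_{jl}\delta_{km}$ now gives
\[ \sum_{a=0}^3u_a\cdot\bar u_a=-2\,\eta_0(z)\cdot\eta_0(w),\qquad u_0\cdot\bar u_0=-\sum_{j,l}[z_j,z_l]\cdot[w_l,w_j]=-\tfrac12\sum_{a=0}^3\eta_a(z)\cdot\eta_a(w). \]
Both formulas follow, because $\det\tau_0=1$ and $\det\tau_a=-1$ for $a\geq1$.
\end{proof}

Let $f\colon X\to Y$ be a pencil, and let $F\in\cC$ be a positive multiple of the class of a fiber. Pulling back two orthogonal one-forms of the same suitable norm from $Y$, we obtain $z\in W$ with
\[ [z_j,z_k]=\delta_{jk}F,\qquad z_1\wedge z_2=0. \]
We say that $z$ \emph{represents} $(f,F)$.

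\begin{Lem}\label{lem:gap}
Let $z,w$ represent $(f,F),(f',F')$, where $f$ and $f'$ are distinct pencils.
\begin{enumerate}
\item We have $\eta_0(z)=2F$ and $\eta_1(z)=\eta_2(z)=\eta_3(z)=0$.
\item We have $F\cdot F'>0$.
\item For every $h\in\HH$ we have $N_h(z-w)\geq2\sqrt{F\cdot F'}$.
\end{enumerate}
\end{Lem}
\begin{proof}
\begin{enumerate}
\item This is clear, since $\tau_1,\tau_2,\tau_3$ are traceless.
\item We have $F\cdot F'=\|z_1\wedge w_1\|^2$. If this vanishes, then each of $f,f'$ is constant on the general fibers of the other. As the fibers are connected, the two pencils coincide.
\item By \eqref{eq:id0} and (1) we have $\eta_0(z,w)^2=-F\cdot F'$. By \eqref{eq:cross}, the class $[z_j,w_j]$ is orthogonal to $[z_j]=F$ and to $[w_j]=F'$, hence so is $\eta_0(z,w)$. Therefore
\[ \eta_0(z-w)^2=\bigl(2F+2F'-2\eta_0(z,w)\bigr)^2=4\,F\cdot F', \]
and we conclude by \eqref{eq:index}.\qedhere
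\end{enumerate}
\end{proof}

\section{Quadrics through the pencils}\label{sec:quadrics}

By Lemma \ref{lem:gap}, the representatives of all pencils lie on the quadrics of the linear system
\[ \cQ_W:=\Bigl\{\,z\mapsto\sum_{a=1}^3c_a\cdot\eta_a(z)\ \Bigm|\ c_1,c_2,c_3\in L\Bigr\}. \]
Here we show that this system is large on every balanced subspace.

\begin{Not}\label{not:sigma}
By a \emph{Euclidean subspace} we mean a nonzero real subspace $E\subseteq W$ with an arbitrary Euclidean norm $|\cdot|$. Given $h\in\HH$, we write
\[ N_h|_E=\kappa\sigma,\qquad \kappa=\kappa(E,h):=\bigl\|N_h|_E\bigr\|_{\HS},\qquad\rho:=\sigma^2 . \]
Thus $\sigma$ is a positive definite operator on $E$ and $\tr\rho=1$. We choose an orthonormal basis $(e_i)$ of $E$ with $\sigma e_i=\sigma_ie_i$, and we set
\[ \theta_a:=\kappa^{-1}\sum_i\sigma_i\,\eta_a(e_i)\in L\qquad(a=0,\dots,3). \]
Then $\theta_0\cdot h=1$, so that $\theta_0^2\leq1$. We call $(E,h)$ \emph{balanced} if $\theta_0^2\geq\frac23$.
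\end{Not}

The first step uses that the product of two-forms is the integral of a pointwise product.

\begin{Lem}\label{lem:HS}
For $j,k,l,m\in\{1,2\}$, the complex-valued multilinear form
\[ \Phi(v,v',w,w'):=\kappa^{-2}\langle v_j\wedge v'_l,\,w_k\wedge w'_m\rangle \]
on $E$ satisfies $\|\Phi\|_{\HS}\leq4$.
\end{Lem}
\begin{proof}
Write $|v|_\sigma:=|\sigma^{1/2}v|$. Since $|v_j|_h^2\leq\kappa|v|_\sigma^2$, Cauchy--Schwarz and \eqref{eq:wedge} bound $|\Phi(v,v',w,w')|$ by $2|v|_\sigma|v'|_\sigma|w|_\sigma|w'|_\sigma$. Extend $\Phi$ multilinearly to $E_\CC=E\otimes_\RR\CC$. Separating real and imaginary parts, we get
\begin{equation}\label{eq:inj}
|\Phi(v,v',w,w')|\leq8\,|v|_\sigma|v'|_\sigma|w|_\sigma|w'|_\sigma\qquad\text{on } E_\CC .
\end{equation}

Fix $p\in X$ and a unitary basis $\epsilon_1,\dots,\epsilon_d$ of $\Omega^1_{X,p}$. Write $v_j(p)=\sum_r\ell_{jr}(v)\epsilon_r$, and identify the functionals $\ell_{jr}\colon E\to\CC$ with vectors of $E_\CC$. We can choose the unitary basis so that the Hermitian matrix
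\[ \Lambda_{rs}:=\sum_{i}\sum_{j=1}^2\sigma_i\,\ell_{jr}(e_i)\overline{\ell_{js}(e_i)} \]
is diagonal, with entries $\lambda_r=\lambda_r(p)$. Then $|\ell_{jr}|_\sigma^2\leq\lambda_r$. For a suitable constant multiple $d\mathrm{vol}$ of $\omega^d$ we have $\Phi=\kappa^{-2}\int_X\Phi_p\,d\mathrm{vol}$, where
\[ \Phi_p=\sum_{r\neq s}\ell_{jr}\otimes\ell_{ls}\otimes\bigl(\bar\ell_{kr}\otimes\bar\ell_{ms}-\bar\ell_{ks}\otimes\bar\ell_{mr}\bigr). \]
The same pointwise formula gives
\[ \kappa^2\theta_0^2=\sum_{i,i'}\sum_{j,l=1}^2\sigma_i\sigma_{i'}\,\|(e_i)_j\wedge(e_{i'})_l\|^2=\int_X\sum_{r\neq s}\lambda_r\lambda_s\,d\mathrm{vol}. \]
By \eqref{eq:inj}, the Hilbert--Schmidt product of $\Phi$ and $\Phi_p$ has absolute value at most $16\sum_{r\neq s}\lambda_r\lambda_s$. Integrating over $p$, we find $\|\Phi\|_{\HS}^2\leq16\,\theta_0^2\leq16$.
\end{proof}

\begin{Prop}\label{prop:weight}
If $(E,h)$ is balanced, then the space $\cQ_E$ of restrictions to $E$ of the forms in $\cQ_W$ satisfies $\wt_\rho(\cQ_E)\geq192^{-2}$.
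\end{Prop}
\begin{proof}
Let $\cM$ be the symmetric operator on $E\otimes E$ associated with the bilinear form
\[ (v\otimes w,\,v'\otimes w')\longmapsto-\kappa^{-2}\sum_{a=1}^3\eta_a(v,w)\cdot\eta_a(v',w'). \]
By \eqref{eq:cross}, this is a linear combination of the forms of Lemma \ref{lem:HS}, with permuted arguments. The absolute values of the coefficients add up to $12$, so $\|\cM\|_{\HS}\leq48$.

Next we apply \eqref{eq:id1} to the pairs $(e_i,e_{i'})$ and sum with coefficients $\kappa^{-2}\sigma_i\sigma_{i'}$. The terms $3P$ add up to $3\kappa^{-2}\|\sum_i\sigma_i(e_i)_1\wedge(e_i)_2\|^2\geq0$. Hence
\[ \tr\bigl(\cM\,(\sigma\otimes\sigma)\bigr)\geq\tfrac34\theta_0^2-\tfrac14\sum_{a=1}^3\theta_a^2 . \]
By \eqref{eq:cone}, we have $1+\sum_{a\geq1}t_a(\theta_a\cdot h)\geq0$ for all unit vectors $t\in\RR^3$. Together with \eqref{eq:index} this yields $\sum_{a\geq1}\theta_a^2\leq\sum_{a\geq1}(\theta_a\cdot h)^2\leq1$. As $(E,h)$ is balanced, the trace above is at least $\frac14$.

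Finally, let $\Pi$ be the orthogonal projection of $E\otimes E$ onto $\cQ_E$. The image of $\cM$ lies in $\cQ_E$, so $\cM=\cM\Pi$. By Cauchy--Schwarz,
\[ \tfrac14\leq\|\cM\|_{\HS}\,\|\Pi(\sigma\otimes\sigma)\|_{\HS}\leq48\,\bigl(\tr\Pi(\rho\otimes\rho)\bigr)^{1/2}=48\,\wt_\rho(\cQ_E)^{1/2}.\qedhere \]
\end{proof}

\section{Separated families of pencils}\label{sec:separated}

In this section we prove Theorem B. We may assume $N\geq2$. We scale the classes so that $F_i\cdot h_0=1$, and we choose representatives $z^{(1)},\dots,z^{(N)}\in W$. Lemma \ref{lem:gap} gives
\begin{equation}\label{eq:sep}
N_{h_0}(z^{(i)})=2,\qquad N_h(z^{(i)}-z^{(j)})\geq2\sqrt\delta\quad\text{for all } h\in\HH \text{ and } i\neq j .
\end{equation}
We fix an absolute constant $C_1\geq4$ with
\begin{equation}\label{eq:C1}
C_0C_1^{-1/4}+2C_1^{-2}<192^{-2},
\end{equation}
and we set
\[ \beta:=C_1\sqrt n,\qquad\kappa_0:=\frac{\sqrt\delta}{8\log N}. \]

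\subsection{An extremal ellipsoid}
For a Euclidean subspace $E$, a point $m\in W$ and a class $h\in\HH$, define
\begin{align*}
Z(E,m)&:=\sum_{i\,:\,z^{(i)}\in m+E}\exp\bigl(-\tfrac12|z^{(i)}-m|^2\bigr),\\
\Psi(E,m,h)&:=\log Z(E,m)-\tfrac\beta2\log\kappa(E,h)-\log(h\cdot h_0).
\end{align*}

\begin{Lem}\label{lem:max}
The function $\Psi$ attains a maximum on the set of triples with $\kappa(E,h)\geq\kappa_0$. If
\begin{equation}\label{eq:large}
\log N>2+\tfrac\beta2\log(\sqrt n/\kappa_0),
\end{equation}
then $\kappa(E,h)>2\kappa_0$ at every maximum.
\end{Lem}
\begin{proof}
Every Euclidean subspace is the image of a linear map $T\colon\RR^n\to W$, with the quotient norm $|v|=\min\{|y|\mid Ty=v\}$. If we put $|v|=\infty$ outside the image, then $|v|$ is lower semicontinuous in $(T,v)$. Moreover $\kappa=\|T^*N_h\|_{\HS}$ is continuous. So $\Psi$ is an upper semicontinuous function of $(T,m,h)$.

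We have $Z\leq N$, $\kappa\geq\kappa_0$ and $h\cdot h_0\geq1$. Thus, on a set where $\Psi$ is bounded below, $h\cdot h_0$ and $\kappa$ are bounded above and $Z$ is bounded away from zero. These three conditions confine successively $h$, $T$ and $m$ to compact sets. The triple $((W,N_{h_0}),0,h_0)$ has $\kappa=\sqrt n\geq\kappa_0$ and
\begin{equation}\label{eq:test}
\Psi=\log N-1-\tfrac\beta2\log\sqrt n .
\end{equation}
Hence the maximum exists and is at least this number.

Suppose that $\kappa_0\leq\kappa\leq2\kappa_0$. Since $N_h(v)\leq\kappa|v|^2$ on $E$, \eqref{eq:sep} shows that two of our points in $m+E$ have squared distance at least $8\log N$. So all of them but one have squared distance at least $2\log N$ from $m$, and $Z\leq2$. It follows that $\Psi\leq\log2-\frac\beta2\log\kappa_0$. Under \eqref{eq:large}, this is smaller than \eqref{eq:test}.
\end{proof}

\subsection{Variations of the ellipsoid}
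Assume \eqref{eq:large}, let $(E,m,h)$ be a maximum, and use Notation \ref{not:sigma}. Let $x$ be the random vector of $E$ that takes each value $z^{(i)}-m\in E$ with probability $Z(E,m)^{-1}\exp(-\frac12|z^{(i)}-m|^2)$.

\begin{Lem}\label{lem:var}
The following hold.
\begin{enumerate}
\item The pair $(E,h)$ is balanced.
\item We have $\EE\,xx^T\leq I$.
\item The vector $x$ satisfies \eqref{eq:conc}.
\end{enumerate}
\end{Lem}
\begin{proof}
\begin{enumerate}
\item We vary $h$. From $\kappa^2=\sum_{i,i'}(\eta_0(e_i,e_{i'})\cdot h)^2$ we see that the derivative of $\log\kappa$ in a direction $c\in h^\perp$ is $\theta_0\cdot c$. Denoting components in $h^\perp$ by a superscript $\perp$, we get
\[ \tfrac\beta2\,\theta_0^\perp+\frac{h_0^\perp}{h_0\cdot h}=0 . \]
Since $(h_0^\perp)^2=1-(h_0\cdot h)^2$, it follows that $\theta_0^2=1+(\theta_0^\perp)^2\geq1-4/\beta^2\geq\frac23$.

\item We replace $m$ by $m+b$ with $b\in E$. Maximality gives $\EE\exp(b^Tx)\leq\exp(\frac12|b|^2)$. Expanding to second order at $b=0$, we find $\EE\,x=0$ and $\EE(b^Tx)^2\leq|b|^2$.

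\item We replace the squared norm on $E$ by $v^T(I-B)v$. This multiplies $Z$ by $\EE\exp(\frac12x^TBx)$, and it replaces $\kappa$ by $\kappa'$, where
\[ (\kappa'/\kappa)^2=\tr\bigl(((I+R)\sigma)^2\bigr),\qquad I+R:=(I-B)^{-1}. \]
As $I+R\geq\frac23I$, we have $\kappa'\geq\frac23\kappa>\kappa_0$, so the new triple is admissible. Furthermore $R\leq B+2B^2$ and $R^2\leq4B^2$, while $\tr(R\sigma R\sigma)\leq\tr\rho R^2$ by Cauchy--Schwarz. Therefore
\[ (\kappa'/\kappa)^2\leq1+2\tr\rho B+8\tr\rho B^2 . \]
By maximality, $\log\EE\exp(\frac12x^TBx)\leq\frac\beta4\log\bigl((\kappa'/\kappa)^2\bigr)$, and \eqref{eq:conc} follows.\qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Theorem B]
Suppose that \eqref{eq:large} holds. Every $\varphi\in\cQ_W$ vanishes at $m+x$, that is,
\[ \varphi(x)+2\varphi(m,x)+\varphi(m)=0 . \]
The conditions $\varphi(m)=0$ and $\varphi(m,E)=0$ define a subspace of codimension at most $n+1$ in $\cQ_W$. Its image $\cQ\subseteq\cQ_E$ has codimension at most $n+1$, and it consists of forms that vanish at $x$.

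By Lemma \ref{lem:var} and Lemma \ref{lem:moments} we have $\beta\rho\leq I$. So each element of an orthonormal basis contributes at most $\beta^{-2}$ to the weight, and Proposition \ref{prop:weight} gives
\[ \wt_\rho(\cQ)\geq192^{-2}-(n+1)\beta^{-2}\geq192^{-2}-2C_1^{-2}. \]
On the other hand, Theorem C gives $\wt_\rho(\cQ)\leq C_0C_1^{-1/4}$. This contradicts \eqref{eq:C1}.

Hence \eqref{eq:large} fails, and $y:=\log N$ satisfies $y\leq2+\frac\beta2\log(8y\sqrt{n/\delta})$. Using $\log y\leq y/\beta+\log\beta$, we conclude that
\[ \log N\leq4+\beta\log\bigl(8\beta\sqrt{n/\delta}\bigr)\leq C\sqrt q\,\log(q/\delta).\qedhere \]
\end{proof}

\section{Clusters of pencils}\label{sec:clusters}

The fiber classes need not be separated as in Theorem B: they may form clusters inside clusters, at scales that we do not control. We now attach to each cluster a rank between $1$ and $q$, and show that it is superadditive.

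\subsection{The sphere at infinity}
Let $\Sph:=\{\xi\in L\mid\xi^2=0,\ \xi\cdot\omega=1\}$. This is a translate of the unit sphere of $\omega^\perp$, and
\[ d(\xi,\xi'):=\sqrt{\xi\cdot\xi'} \]
is the Euclidean distance divided by $\sqrt2$. In particular $d$ is a metric, bounded by $\sqrt2$. We denote its closed balls by $B(\xi,t)$. Each nonzero $\alpha\in V$ defines a point $p(\alpha):=[\alpha]/|\alpha|_\omega^2$ of $\Sph$. By Lemma \ref{lem:gap}, distinct pencils have distinct normalized fiber classes, so we regard pencils as points of $\Sph$.

For $h\in\HH$ we set $d_h(\zeta,\zeta')^2:=\zeta\cdot\zeta'/\bigl((\zeta\cdot h)(\zeta'\cdot h)\bigr)\leq2$, so that
\begin{equation}\label{eq:wedged}
\|\alpha\wedge\beta\|=|\alpha|_h\,|\beta|_h\;d_h(p(\alpha),p(\beta)).
\end{equation}
Given $\xi\in\Sph$ and $0<\Delta\leq\sqrt2$, let $h(\xi,\Delta)\in\HH$ be the normalization of $\xi+\Delta^2\omega$. For this class,
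\begin{equation}\label{eq:zoom}
d_h(\zeta,\zeta')^2=\frac{(2+\Delta^2)\,\Delta^2\,d(\zeta,\zeta')^2}{\bigl(d(\zeta,\xi)^2+\Delta^2\bigr)\bigl(d(\zeta',\xi)^2+\Delta^2\bigr)} .
\end{equation}

\begin{Cor}\label{cor:cover}
Let $A$ be a finite set of pencils of diameter $\Delta>0$, and let $0<\varepsilon\leq1$. Then $A$ is a union of at most $\exp(C\sqrt q\log(q/\varepsilon))$ sets of diameter at most $\varepsilon\Delta$.
\end{Cor}
\begin{proof}
Take $\xi\in A$, $h=h(\xi,\Delta)$, and a maximal subset of $A$ with mutual distances at least $\varepsilon\Delta/2$. By \eqref{eq:zoom}, Theorem B applies to this subset with $h_0=h$ and $\delta=\varepsilon^2/8$. The balls of radius $\varepsilon\Delta/2$ around its points cover $A$.
\end{proof}

\subsection{The rank of a cluster}
For $\xi\in\Sph$ and $t\geq0$, let $r(\xi,t)$ be the number of nonpositive eigenvalues of the Hermitian form
\[ \alpha\longmapsto[\alpha]\cdot(\xi-t^2\omega)=|\alpha|_\omega^2\,\bigl(d(p(\alpha),\xi)^2-t^2\bigr) \]
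on $V$. Then $r(\xi,t)$ is nondecreasing in $t$. There is a subspace of dimension $r(\xi,t)$ that $p$ maps into $B(\xi,t)$, and there is one of dimension $q-r(\xi,t)$ that $p$ maps into the complement of this ball. If $\xi$ is a pencil, then $r(\xi,0)\geq2$.

\begin{Prop}\label{prop:caps}
There is an absolute constant $K\geq4$ such that, for any $\xi_1,\xi_2\in\Sph$ at distance $\Delta>0$,
\[ r(\xi_1,K\Delta)\geq r(\xi_1,\Delta/K)+r(\xi_2,\Delta/K)-1 . \]
\end{Prop}
\begin{proof}
Let $K\geq4$ and $h=h(\xi_1,\Delta)$, and consider the disjoint sets
\[ S_1=B(\xi_1,\Delta/K),\qquad S_2=B(\xi_2,\Delta/K),\qquad S_3=\Sph\setminus B(\xi_1,K\Delta). \]
By \eqref{eq:zoom} and the triangle inequality, two points in the same set satisfy $d_h\leq4/K$, and two points in different sets satisfy $d_h\geq1/8$.

Choose subspaces $U_1,U_2,U_3\subseteq V$ that $p$ maps into $S_1,S_2,S_3$, of dimensions $r(\xi_1,\Delta/K)$, $r(\xi_2,\Delta/K)$ and $q-r(\xi_1,K\Delta)$. Any two of them intersect trivially. If the inequality fails, then $U_3\cap(U_1\oplus U_2)$ contains a plane.

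Write a nonzero vector of this plane as $\gamma=a+b$, with $a\in U_1$ and $b\in U_2$. Then $a,b\neq0$ and $a\wedge b=\gamma\wedge b=a\wedge\gamma$. By \eqref{eq:wedged}, the ratio of any two of $|a|_h,|b|_h,|\gamma|_h$ is at most $8\sqrt2<12$. Now choose a basis $\gamma=a+b$, $\gamma'=a'+b'$ of the plane such that $a,a'$ are orthonormal for $|\cdot|_h$. By \eqref{eq:wedged}, the forms $a\wedge a'$, $b\wedge b'$ and $\gamma\wedge\gamma'$ have norm at most $C/K$. Hence
\begin{equation}\label{eq:small}
\|a\wedge b'-a'\wedge b\|\leq C/K,\qquad\text{while}\qquad\|a\wedge b'\|,\ \|a'\wedge b\|\geq1/96 .
\end{equation}

On the other hand, $\langle a\wedge b',a'\wedge b\rangle=[a,a']\cdot[b',b]$. The Hermitian form $c\mapsto-c\cdot\bar c$ is positive definite on $h^\perp\otimes\CC$. By \eqref{eq:cross}, the component of a class $[\alpha,\beta]$ in this space has squared norm
\[ \bigl|[\alpha,\beta]\cdot h\bigr|^2+\|\alpha\wedge\beta\|^2 . \]
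So $[a,a']$ lies in $h^\perp\otimes\CC$ and has norm at most $4/K$, and the component of $[b',b]$ has norm at most $C$. Thus $|\langle a\wedge b',a'\wedge b\rangle|\leq C/K$. This is incompatible with \eqref{eq:small} once $K$ is large enough.
\end{proof}

For a finite nonempty set $A$ of pencils we define
\[ \rk A:=\max_{\xi\in A}\,r(\xi,K\diam A)-1 . \]
The rank is monotone under inclusion, and $1\leq\rk A\leq q$.

\begin{Cor}\label{cor:rank}
If $d(A_1,A_2)>0$ and $\diam A_i\leq K^{-2}d(A_1,A_2)$ for $i=1,2$, then $\rk(A_1\cup A_2)\geq\rk A_1+\rk A_2$.
\end{Cor}
\begin{proof}
Choose $\xi_i\in A_i$ computing $\rk A_i$, and let $\Delta=d(\xi_1,\xi_2)$. Then $K\diam A_i\leq\Delta/K$ and $\Delta\leq\diam(A_1\cup A_2)$, so Proposition \ref{prop:caps} applies.
\end{proof}

\begin{proof}[Proof of Theorem A]
Put $\varepsilon:=1/(4K^2(K^2+2))$, and let $M=\exp(C\sqrt q\log q)$ be the corresponding bound in Corollary \ref{cor:cover}. Let $N(k)$ be the supremum of the cardinalities of the finite sets of pencils of rank at most $k$. By Corollary \ref{cor:rank}, two distinct pencils form a set of rank at least two, so $N(1)\leq1$. We claim that
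\begin{equation}\label{eq:rec}
N(k)\leq N(k-1)+M\,N(\lfloor k/2\rfloor)\qquad\text{for } k\geq2 .
\end{equation}

Let $A$ have rank at most $k$ and diameter $\Delta>0$. Write it as a union of at most $M$ nonempty sets of diameter at most $\varepsilon\Delta$. Those of rank at most $k/2$ contain at most $M\,N(\lfloor k/2\rfloor)$ pencils altogether. Let $A'$ be the union of the remaining ones, and suppose that it is nonempty. By Corollary \ref{cor:rank}, any two of the remaining sets are at distance less than $K^2\varepsilon\Delta$. Therefore
\[ \diam A'\leq(K^2+2)\varepsilon\Delta=\frac{\Delta}{4K^2}. \]
Some point of $A$ is then at distance at least $\Delta/4$ from $A'$. Applying Corollary \ref{cor:rank} to $A'$ and this point, we get $\rk A'\leq k-1$. This proves \eqref{eq:rec}.

Summing \eqref{eq:rec}, we find $N(k)\leq kM\,N(\lfloor k/2\rfloor)$ for $k\geq2$. Hence every finite set of pencils has at most
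\[ N(q)\leq(qM)^{\log_2q}\leq\exp\bigl(C\sqrt q\,\log^2q\bigr) \]
elements.
\end{proof}

\section{Further directions}\label{sec:further}

A product of $k$ curves of genus two has $q=2k$ and $k$ pencils, so there is a wide gap between the obvious examples and Theorem A. Is the number of pencils bounded by a polynomial in $q$? We do not expect that counting quadrics can go below the exponent $\frac12$: in a space of square matrices of dimension $n$, those of rank one lie on a positive proportion of all quadrics and depend on about $2\sqrt n$ parameters. To do better, one would have to show that pencils cannot imitate such a configuration.
\vspace{10pt}

One can also ask for a logarithmic version of Theorem A. It would bound the number of maps with connected general fiber from a smooth quasi-projective variety onto curves of negative Euler characteristic, in terms of the first Betti number. Our proof does not cover this case, since logarithmic forms are not square integrable.

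\appendix

\section{Quadrics through a concentrated measure}\label{sec:app}

Here we prove Theorem C, and we keep its notation and hypotheses. Note that $\beta\geq1$.

\subsection{Consequences of concentration}

\begin{Lem}\label{lem:moments}
We have $\EE\,xx^T=\beta\rho$, and in particular $\beta\rho\leq I$. Moreover $\EE|x|^6\leq C\beta^3$, and
\[ \Var(x^TBx)\leq16\beta\tr\rho B^2\qquad\text{for every symmetric } B. \]
\end{Lem}
\begin{proof}
Apply \eqref{eq:conc} to $tB$, for small $t$ of either sign. The terms of first and second order in $t$ give the mean and the variance of $x^TBx$. Taking $B=\frac12I$ gives $\EE\exp(|x|^2/4)\leq\exp(3\beta/4)$. By Jensen's inequality $\EE\exp(|x|^2/4\beta)\leq e^{3/4}$, which bounds the sixth moment.
\end{proof}

Next we let the test matrix depend on a noisy observation of $x$. Let $g,g'$ be standard Gaussian vectors of $E$, and let $\tilde x$ be a copy of $x$, with $x,\tilde x,g,g'$ independent. For $0<\varepsilon\leq1$ set
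\[ y:=\varepsilon x+g,\qquad y':=\varepsilon x+g' . \]

\begin{Lem}\label{lem:entropy}
Let $B=B(y,y')$ be a symmetric operator that depends polynomially on $y,y'$. Then
\[ \EE\bigl(x^TBx-\beta\tr\rho B\bigr)\leq2\varepsilon^2\beta+\EE|Bx|^2+5\,\EE|B\tilde x|^2 . \]
\end{Lem}
\begin{proof}
Let $\hat B$ be obtained from $B$ by moving each eigenvalue to the nearest point of $[-\frac12,\frac12]$. Then $B-B^2\leq\hat B\leq B+B^2$ and $\hat B^2\leq B^2$. Consider the function
\[ \phi(x,y,y'):=\tfrac12x^T\hat Bx-\tfrac\beta2\bigl(\tr\rho\hat B+4\tr\rho\hat B^2\bigr). \]
Let $\lambda$ be the density of the law of $(x,y,y')$ with respect to the law of $(x,g,g')$. It is positive, and $\EE\log\lambda(x,y,y')=\varepsilon^2\EE|x|^2=\varepsilon^2\beta$. By Jensen's inequality,
\[ \EE\bigl[(\phi-\log\lambda)(x,y,y')\bigr]\leq\log\EE\exp\phi(x,g,g')\leq0 . \]
The last step is \eqref{eq:conc}, applied for each fixed value of $(g,g')$. Hence $2\,\EE\,\phi(x,y,y')\leq2\varepsilon^2\beta$. To finish, use the inequalities for $\hat B$ and the equality $\beta\,\EE\tr\rho B^2=\EE|B\tilde x|^2$.
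\end{proof}

\subsection{A test built from the quadrics}
Let $(S_\nu)$ be an orthonormal basis of $\cQ$, and set
\[ \pi:=\wt_\rho(\cQ),\qquad D_0:=\sum_\nu S_\nu\rho S_\nu,\qquad D:=D_0-\tfrac\pi2I . \]
Bessel's inequality gives $\sum_\nu(u^TS_\nu v)^2\leq|u|^2|v|^2$. Averaging over an eigenbasis of $\rho$, we get $0\leq D_0\leq I$. Since $\tr\rho D_0=\pi$, the operator norm of $D$ is at most one and $\tr\rho D=\pi/2$. Define a symmetric bilinear map, with values in symmetric operators, by
\[ \Gamma(u,v):=D(uv^T+vu^T)+(uv^T+vu^T)D-\sum_\nu(u^TS_\nu v)\,S_\nu . \]
As a linear map from $E\otimes E$ to itself it has norm at most $5$. The assumption that $\cQ$ vanishes at $x$ enters through the formula
\begin{equation}\label{eq:signal}
\Gamma(x,x)=2(Dxx^T+xx^TD).
\end{equation}
The operator $D$ is chosen to produce the cancellation in the next lemma.

\begin{Lem}\label{lem:cross}
If $v=x$ or $v=\tilde x$, then $\EE|\Gamma(x,g)v|^2\leq C(\beta^2+\beta n)$.
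\end{Lem}
\begin{proof}
We have $\Gamma(x,g)v=(M_1+M_2)g$, where
\[ M_1:=Dxv^T+xv^TD,\qquad M_2:=(x^Tv)D+(x^TDv)I-\sum_\nu S_\nu vx^TS_\nu . \]
So the quantity to be bounded is $\EE\|M_1+M_2\|_{\HS}^2$. By Lemma \ref{lem:moments}, $\EE\|M_1\|_{\HS}^2\leq4\,\EE|x|^2|v|^2\leq C\beta^2$. It remains to show that $\EE\|M_2\|_{\HS}^2\leq C\beta n$.

Suppose that $v=x$. Then
\[ \EE\,M_2=\beta D+\tfrac{\beta\pi}2I-\beta D_0=0, \]
so it suffices to bound the total variance of each of the three summands. For each of the first two, Lemma \ref{lem:moments} gives $16\beta n$. In an orthonormal basis $(e_i)$, the $(i,j)$ entry of the third one is $x^TR_{ij}x$, where $R_{ij}:=\sum_\nu S_\nu e_ie_j^TS_\nu$. The symmetric part of $R_{ij}$ is $\frac12(R_{ij}+R_{ji})$. By Lemma \ref{lem:moments} and convexity,
\[ \sum_{i,j}\Var(x^TR_{ij}x)\leq16\beta\sum_{i,j}\|\rho^{1/2}R_{ij}\|_{\HS}^2=16\beta\sum_{\mu,\nu}\tr(S_\mu\rho S_\nu)\tr(S_\mu S_\nu)=16\beta\tr D_0, \]
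and this is at most $16\beta n$.

Suppose that $v=\tilde x$. Both $\EE(x^T\tilde x)^2$ and $\EE(x^TD\tilde x)^2$ are at most $\beta^2\tr\rho^2\leq\beta$, which takes care of the first two summands. For the third, Bessel's inequality and $\beta\rho\leq I$ give
\[ \EE\Bigl\|\sum_\nu S_\nu\tilde xx^TS_\nu\Bigr\|_{\HS}^2=\beta^2\sum_{\mu,\nu}\bigl(\tr\rho S_\mu S_\nu\bigr)^2\leq\beta^2\sum_\mu\|\rho S_\mu\|_{\HS}^2\leq\beta\tr D_0\leq\beta n.\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem C]
Let $s>0$. We apply Lemma \ref{lem:entropy} to
\[ B:=s\,\Gamma(y,y')=s\bigl(\varepsilon^2\Gamma(x,x)+\varepsilon\,\Gamma(x,g+g')+\Gamma(g,g')\bigr). \]
Only the first summand contributes to the left hand side. By Lemma \ref{lem:moments}, the covariance of $|x|^2$ and $x^TDx$ is at most $16\beta$ in absolute value, and $\beta^2\tr\rho^2D\leq\beta$. So \eqref{eq:signal} gives
\begin{align*}
\EE\bigl(x^TBx-\beta\tr\rho B\bigr)&=4s\varepsilon^2\bigl(\EE\,|x|^2x^TDx-\beta^2\tr\rho^2D\bigr)\\
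&\geq s\varepsilon^2(2\pi\beta^2-68\beta).
\end{align*}

Now let $v=x$ or $v=\tilde x$. By \eqref{eq:signal} and Lemma \ref{lem:moments} we have $\EE|\Gamma(x,x)v|^2\leq C\beta^3$. If $\Gamma^*$ is the adjoint of $\Gamma$ on $E\otimes E$, then
\[ \EE|\Gamma(g,g')v|^2=\sum_i\EE\|\Gamma^*(e_iv^T)\|_{\HS}^2\leq25\,n\beta . \]
Together with Lemma \ref{lem:cross}, this shows that $\EE|Bv|^2\leq Cs^2(\varepsilon^4\beta^3+\beta^2+\beta n)$.

Put $t:=\sqrt n/\beta\leq1$. Then $1/\beta\leq t$ and $\beta^2+\beta n\leq2t\beta^3$. Choose $\varepsilon:=t^{1/4}$ and $s:=t^{-1/4}/\beta$. Lemma \ref{lem:entropy} becomes
\[ s\varepsilon^2(2\pi\beta^2-68\beta)\leq2\varepsilon^2\beta+Cs^2t\beta^3 . \]
Dividing by $s\varepsilon^2\beta^2$, we obtain $2\pi\leq68\,t+2\,t^{1/4}+C\,t^{1/4}$, which is the required bound.
\end{proof}

\begin{thebibliography}{ABCKT96}

\bibitem[ABCKT96]{ABCKT} J.~Amor\'os, M.~Burger, K.~Corlette, D.~Kotschick and D.~Toledo, \emph{Fundamental groups of compact K\"ahler manifolds}, Math. Surveys Monogr. 44, Amer. Math. Soc., 1996.

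\bibitem[BKS17]{BKS} B.~Barak, P.~K.~Kothari and D.~Steurer, Quantum entanglement, sum of squares, and the log rank conjecture, \emph{Proceedings of STOC 2017}, 975--988.

\bibitem[Cat91]{Cat} F.~Catanese, Moduli and classification of irregular Kaehler manifolds (and algebraic varieties) with Albanese general type fibrations, \emph{Invent. Math.} 104 (1991), 263--289.

\bibitem[Eld13]{Eld} R.~Eldan, Thin shell implies spectral gap up to polylog via a stochastic localization scheme, \emph{Geom. Funct. Anal.} 23 (2013), 532--569.

\bibitem[HS83]{HS} A.~Howard and A.~J.~Sommese, On the theorem of de Franchis, \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} 10 (1983), 429--436.

\bibitem[Kan86]{Kani} E.~Kani, Bounds on the number of non-rational subfields of a function field, \emph{Invent. Math.} 85 (1986), 185--198.

\bibitem[Lew78]{Lew} D.~R.~Lewis, Finite dimensional subspaces of $L_p$, \emph{Studia Math.} 63 (1978), 207--212.

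\bibitem[Mum65]{Mum} D.~Mumford, A remark on Mordell's conjecture, \emph{Amer. J. Math.} 87 (1965), 1007--1016.

\bibitem[NP07]{NP} J.~C.~Naranjo and G.~P.~Pirola, Bounds of the number of rational maps between varieties of general type, \emph{Amer. J. Math.} 129 (2007), 1689--1709.

\bibitem[Tan99]{Tan1} M.~Tanabe, A bound for the theorem of de Franchis, \emph{Proc. Amer. Math. Soc.} 127 (1999), 2289--2295.

\bibitem[Tan26]{Tan2} M.~Tanabe, Improved bounds on the number of holomorphic maps between compact Riemann surfaces, arXiv:2605.21137, 2026.

\bibitem[Voi02]{Voi} C.~Voisin, \emph{Hodge theory and complex algebraic geometry I}, Cambridge University Press, 2002.

\end{thebibliography}

\end{document}
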